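\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\tp}{^{\mathsf{t}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ev}{ev}

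\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{teor}{Theorem}

\title{The rank of the square of a quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the complex Waring rank of the square of a non-degenerate quadratic form in $n$ variables. We prove that it equals $n(n+1)/2$ if $\bbR^n$ contains that many equiangular lines, that it equals $38$ if $n=8$, and that it equals $n(n+1)/2+1$ in every other case. Thus $n=8$, where the rank was known to lie between $37$ and $45$, is the only case in which the rank exceeds the catalecticant bound by two. The lower bound in this case comes from a $2$-adic analysis of the Gram matrix of a decomposition. We also prove that, for every exponent, a complex decomposition of a power of a quadric which attains the catalecticant bound is equivalent to a real tight spherical design.
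\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \textit{Waring rank} $\rk f$ of a form $f\in\bbC[x_1,\dots,x_n]$ of degree $d$ is the least number of linear forms whose $d$-th powers add up to $f$. This paper concerns the powers of
\[
q_n=x_1^2+\cdots+x_n^2,
\]
and above all its square. We first recall what is known about these forms, and then state our results and outline the proofs.

\subsection{Powers of quadrics and the catalecticant bound}
The middle catalecticant matrix of $q_n^s$ is invertible (see \cite{Rez92,Fla24}), and therefore
\begin{equation}\label{eq:cat}
\rk(q_n^s)\geq T_{n,s}=\binom{n+s-1}{s}.
\end{equation}
A decomposition with exactly $T_{n,s}$ summands is called \textit{tight}. B.~Reznick studied sums of powers of real linear forms in \cite{Rez92}. There, tight decompositions correspond to the tight spherical designs of P.~Delsarte, J.-M.~Goethals, and J.~J.~Seidel \cite{DGS77}, which are rare by the work of E.~Bannai and R.~M.~Damerell \cite{BD79,BD80}.

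C.~Flavi took up the complex problem in \cite{Fla24}. He showed that $q_n^s$ takes the same nonzero value at all points of a complex tight decomposition. From this he derived the necessary conditions $n=3$ or $n=m^2-2$ with $m$ odd when $s=2$ and $n\geq3$, and $n\equiv2\bmod 3$ when $s=3$, and he excluded $(n,s)=(3,4)$. He also extended a quadrature formula of A.~H.~Stroud \cite{Str67} to every $n\neq8$, and arrived at the following result.

\begin{teor}[\cite{Fla24}]
Let $n\geq3$. The rank of $q_n^2$ is $T_{n,2}$ for $n=3,7,23$. It is $T_{n,2}$ or $T_{n,2}+1$ for $n=m^2-2$ with $m\geq7$ odd. For $n=8$ it lies between $37$ and $45$. For all other $n$ it is $T_{n,2}+1$.
\end{teor}

To our knowledge, these bounds have not been improved. Upper bounds for higher exponents can be found in \cite{Fla23}.

\subsection{Main results}
Our main result is the following (see Theorem~\ref{teo:main}).

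\begin{teor}
For every $n\geq2$,
\[
\rk(q_n^2)=
\begin{cases}
T_{n,2}&\text{if $\bbR^n$ contains $T_{n,2}$ equiangular lines},\\
T_{n,2}+2=38&\text{if $n=8$},\\
T_{n,2}+1&\text{otherwise}.
\end{cases}
\]
\end{teor}

In particular, Stroud's formula breaks down in eight variables because no decomposition of that size exists. The first case of the theorem is an instance of a fact valid for all exponents (see Theorem~\ref{teo:real} and Corollary~\ref{cor:tight}).

\begin{teor}
Up to a complex orthogonal transformation, every tight decomposition of $q_n^s$ is given by a real tight spherical $(2s+1)$-design. In particular, if $n\geq3$, $s\geq3$, and $\rk(q_n^s)=T_{n,s}$, then either $s=3$ and $n=3m^2-4$ for an integer $m$, or $(n,s)=(24,5)$.
\end{teor}

We do not decide for which $n$ the space $\bbR^n$ contains $T_{n,2}$ equiangular lines. This is a classical open problem: examples are known only for $n=2,3,7,23$, and the first undecided value is $n=119$. Our theorem shows that what remains of the rank problem is equivalent to it. The nonexistence results of \cite{BMV04,NV12,Xu26} now apply to the complex rank, which is thereby determined for all $n<119$ and for infinitely many further values left open in \cite{Fla24} (see Corollary~\ref{cor:values}).

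Section~\ref{sec:prelim} contains preliminary material. In Section~\ref{sec:tight} we treat tight decompositions, and in Section~\ref{sec:upper} we obtain the upper bounds for all $n$ from a single identity. Most of the work lies in Section~\ref{sec:lower}, where we show that $q_8^2$ is not a sum of $37$ fourth powers.

The points of such a decomposition would be complex, of varying norms, and without any prescribed symmetry. What we know is that the entrywise square of their Gram matrix differs from the identity by a matrix of rank at most two. We exploit this at the prime $2$, where squaring becomes the Frobenius map. After reduction, at least $26$ of the points give distinct points of a quadric in $\bbF_2^6$. A lifting argument then shows that $25$ of them lie on the $28$ equiangular lines of a seven-dimensional subspace, and such a configuration cannot be completed to a decomposition.

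The first step, which passes to the orthogonal complement of the space of evaluations, is a familiar one. A.~Glazyrin and H.~Nozaki \cite{GN26} use it, following Y.~Mimura, for real designs with equal weights and one point more than the tight bound. Arguments at the prime $2$ are also traditional for equiangular lines and tight designs, whose Gram matrices can be scaled to be integral (see \cite{LS73,BMV04,NV12}). In our situation the entries of the Gram matrix are unknown algebraic numbers.

\section{Preliminaries}\label{sec:prelim}

In Section~\ref{sec:designs} we recall the link between decompositions and designs. The other two parts of this section are needed only for the lower bound in eight variables.

Vectors are columns, and $\bfa\cdot\bfb=\bfa\tp\bfb$ is always bilinear. We write $\calR_{n,d}$ for the space of complex forms of degree $d$ in $n\geq2$ variables, and $M_{YZ}$ for the submatrix of $M$ with rows in $Y$ and columns in $Z$.

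\subsection{Decompositions and spherical designs}\label{sec:designs}
Let $\sigma$ be the invariant probability measure on the real sphere $\mathrm{S}^{n-1}$. By invariance, $\int(\bfu\cdot\bfx)^{2s}\,d\sigma(\bfu)=c_{n,s}q_n^s$ for some $c_{n,s}>0$. Comparing coefficients, we see that points $\bfa_i\in\bbC^n$ satisfy $\sum_i(\bfa_i\cdot\bfx)^{2s}=c_{n,s}q_n^s$ if and only if
\begin{equation}\label{eq:quadrature}
\sum_i f(\bfa_i)=\int f\,d\sigma\qquad\text{for every }f\in\calR_{n,2s}.
\end{equation}

A finite subset of $\mathrm{S}^{n-1}$ is a \textit{spherical $t$-design} if every polynomial of degree at most $t$ has the same mean on it as on the sphere. A $(2s+1)$-design is \textit{tight} if it has $2T_{n,s}$ points, and it then consists of $T_{n,s}$ antipodal pairs \cite[Theorem 5.12]{DGS77}. By \eqref{eq:quadrature}, choosing one point from each pair and rescaling gives a tight decomposition of $q_n^s$.

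\begin{teo}[\cite{BD79,BD80}; see {\cite[Proposition 9.2]{Rez92}}]\label{teo:BD}
Let $n\geq3$ and $s\geq2$. If $\mathrm{S}^{n-1}$ contains a tight $(2s+1)$-design, then one of the following holds:
\begin{enumerate}
\item $s=2$, and $n=3$ or $n=m^2-2$ for an odd integer $m$;
\item $s=3$ and $n=3m^2-4$ for an integer $m$;
\item $s=5$ and $n=24$.
\end{enumerate}
\end{teo}

\subsection{Reduction modulo two}
Let $K$ be an algebraic closure of $\bbQ_2$, with its valuation $\nu$ normalized by $\nu(2)=1$. Let $\calO$ be the valuation ring, $\mfm$ its maximal ideal, and $\Bbbk=\calO/\mfm$. Thus $2\mfm$ is the set of elements of valuation greater than $1$. It contains $4$ but not $2$. Reduction modulo $\mfm$ is denoted by a bar.

For a finite set $Z$ and a subspace $L\subseteq K^Z$, let $\overline L\subseteq\Bbbk^Z$ be the reduction of $L\cap\calO^Z$. Then $\dim\overline L=\dim L$. Indeed, by choosing a maximal minor of least valuation, one finds a basis of $L$ whose matrix has entries in $\calO$ and contains an identity block.

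We will also use the following fact:
\begin{equation}\label{eq:sqrt}
\text{if $t\in4\mfm$, the square roots of $1+t$ are $\pm(1+\delta)$ for some $\delta\in\tfrac t2\calO$.}
\end{equation}
To see this, take the root $y\in\mfm$ of $y^2+y=t/4$ and set $\delta=2y=t/(2+2y)$.

Given points $p_i\in\bbF_2^r$ and a set $Z$ of indices, we denote by $\aff(Z)$ the largest number of affinely independent points among the $p_i$ with $i\in Z$. There are at most $2^{\aff(Z)-1}$ distinct points among them.

\begin{lem}\label{lem:code}
Let $\langle\,,\rangle$ be a non-degenerate alternating form on $\bbF_2^r$. Let $(p_i)_{i\in X}$ be a finite family spanning $\bbF_2^r$, with $p_o=0$ for some $o\in X$. Suppose that vectors $\bfg_i\in K^n$ satisfy
\[
\bfg_i\cdot\bfg_j\equiv\varepsilon(-1)^{\langle p_i,p_j\rangle}\pmod{2\mfm}\qquad(i,j\in X)
\]
for a fixed sign $\varepsilon$. Let $Z\subseteq X$ and $L_Z=\{(\bfg_i\cdot\bfx)_{i\in Z}\mid\bfx\in K^n\}$.
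\begin{enumerate}
\item The vectors $\bfg_i$ with $i\in Z$ span a space of dimension at least $\aff(Z)$.
\item Let $N\subseteq K^Z$ be a subspace whose elements vanish on a subset $Z_0\subseteq Z$. If $\Theta N\subseteq L_Z$ for a matrix $\Theta$ over $\calO$ with $\overline\Theta=I$, then $\dim N+\aff(Z_0)\leq n$.
\end{enumerate}
\end{lem}

\begin{proof}
Taking $\bfx=\bfg_o$ and $\bfx=(\bfg_o-\bfg_j)/2$, we see that $\overline{L_Z}$ contains the functions $i\mapsto1$ and $i\mapsto\langle p_i,p_j\rangle$ for all $j\in X$. So it contains every affine function of $p_i$, which proves (1). It also follows that the restriction map $\overline{L_Z}\to\Bbbk^{Z_0}$ has rank at least $\aff(Z_0)$. Its kernel contains $\overline{\Theta N}=\overline N$, and $\dim\overline{L_Z}\leq n$. This proves (2).
\end{proof}

\subsection{Binary quadrics and the 28 lines}
The first two parts of the next lemma are classical. They describe the $28$ equiangular lines in dimension seven through a quadric over $\bbF_2$ (see \cite{Sei76}).

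\begin{lem}\label{lem:28}
Let $Q$ be a quadratic form on $\bbF_2^6$ whose polar form $\langle p,p'\rangle=Q(p+p')+Q(p)+Q(p')$ is non-degenerate, and let $\Omega=Q^{-1}(0)$.
\begin{enumerate}
\item The set $\Omega$ has $28$ or $36$ points, and at most $20$ of them lie in any affine hyperplane.
\item If $|\Omega|=28$, there are vectors $\bfv_p\in K^7$, for $p\in\Omega$, such that
\[
\bfv_p\cdot\bfv_{p'}=4\delta_{pp'}-(-1)^{\langle p,p'\rangle},\qquad\sum_{p\in\Omega}\bfv_p\bfv_p\tp=12I.
\]
\item In the situation of (2), let $\Omega'\subset\Omega$ have three elements. If $\bfg\in K^7$ satisfies $(\bfg\cdot\bfv_p)^2=1$ for all $p\in\Omega\setminus\Omega'$, then $\bfg$ lies in the span of the $\bfv_p$ with $p\in\Omega'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tau=\sum_p(-1)^{Q(p)}$. For $t\in\bbF_2^6$ we have $\sum_p(-1)^{Q(p)+\langle t,p\rangle}=(-1)^{Q(t)}\tau$. Summing over $t$ gives $\tau^2=64$. Moreover,
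\[
\sum_{p\in\Omega}(-1)^{\langle t,p\rangle}=32\delta_{t0}+\frac\tau2(-1)^{Q(t)}.
\]
Hence $|\Omega|=32+\tau/2$, and a hyperplane contains $(|\Omega|\pm4)/2$ points of $\Omega$. This proves (1).

If $\tau=-8$, the same formula shows that $S=((-1)^{\langle p,p'\rangle})_{p,p'\in\Omega}$ satisfies $S^2=32I-4S$. So $\Gamma=4I-S$ satisfies $\Gamma^2=12\Gamma$. Its trace is $84$, and therefore its rank is $7$. Write $\Gamma=V\tp V$ with $V$ of size $7\times28$. Then $VV\tp=12I$, and the columns of $V$ give (2).

The matrices $\bfv_p\bfv_p\tp$ and $\frac18(\bfv_p\bfv_p\tp-\frac13I)$ are biorthogonal for the trace form. So they are dual bases of the $28$-dimensional space of symmetric matrices. Expanding $\bfg\bfg\tp-\frac13I$ in the second basis, we obtain
\[
\bfg\bfg\tp=cI+\sum_{p\in\Omega'}\lambda_p\bfv_p\bfv_p\tp
\]
for some scalars $c,\lambda_p$. Then $cI$ has rank at most $4$, so $c=0$ and (3) follows.
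\end{proof}

\section{Tight decompositions}\label{sec:tight}

In this section we show that complex points give no new tight decompositions. We follow the reproducing kernel argument which is standard for real designs \cite{DGS77,Rez92}. Its first consequence, the equality of the values $q_n(\bfa_i)^s$, is due to Flavi \cite{Fla24} in the complex case. The additional observation is that the whole Gram matrix is real and proportional to a projection, hence positive semidefinite.

Write $T=T_{n,s}$. Let $f_1,\dots,f_T$ be real forms of degree $s$ which are orthonormal with respect to $\sigma$, and set $\Phi(\bfa,\bfb)=\sum_lf_l(\bfa)f_l(\bfb)$. This polynomial is invariant under $\mathrm O_n(\bbR)$ and has bidegree $(s,s)$. Hence
\[
\Phi(\bfa,\bfb)=\sum_{0\leq j\leq s/2}\gamma_j(\bfa\cdot\bfb)^{s-2j}\bigl(q_n(\bfa)q_n(\bfb)\bigr)^j
\]
with real coefficients $\gamma_j$, and this identity holds on $\bbC^n\times\bbC^n$. Let $P(t)=\sum_j\gamma_jt^{s-2j}$. Integrating $\Phi(\bfu,\bfu)$ gives $P(1)=T$. The next lemma is classical, $P$ being a Gegenbauer polynomial.

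\begin{lem}\label{lem:roots}
All complex roots of $P$ lie in the real interval $(-1,1)$.
\end{lem}

\begin{proof}
We claim that $\int P(u_1)u_1^j(1-u_1^2)\,d\sigma(\bfu)=0$ for $0\leq j<s$. If $s-j$ is odd, the integrand is odd. If $s-j$ is even, the integral equals $\int\Phi(\bfe_1,\bfu)f(\bfu)\,d\sigma(\bfu)=f(\bfe_1)=0$, where $f=x_1^j(q_n-x_1^2)q_n^{(s-j-2)/2}$. So $P$ is an orthogonal polynomial of degree $s$ for a positive measure on $[-1,1]$ with infinite support, and the statement follows.
\end{proof}

\begin{teo}\label{teo:real}
Suppose that $\bfa_1,\dots,\bfa_T\in\bbC^n$ satisfy $\sum_i(\bfa_i\cdot\bfx)^{2s}=c_{n,s}q_n^s$. Then there are a matrix $U\in\mathrm O_n(\bbC)$ and a tight $(2s+1)$-design $\{\pm\bfc_1,\dots,\pm\bfc_T\}\subset\mathrm S^{n-1}$ such that
\[
(\bfa_i\cdot\bfx)^{2s}=\frac1T(U\bfc_i\cdot\bfx)^{2s}\qquad(i=1,\dots,T).
\]
\end{teo}

\begin{proof}
By \eqref{eq:quadrature}, the square matrix $F=(f_l(\bfa_i))_{i,l}$ satisfies $F\tp F=I$. Hence $FF\tp=I$, that is, $\Phi(\bfa_i,\bfa_j)=\delta_{ij}$. For $i=j$ this gives $Tq_n(\bfa_i)^s=1$. So we can write $\bfa_i=\lambda_i\bfb_i$ with $q_n(\bfb_i)=1$ and $\lambda_i^{2s}=1/T$. For $i\neq j$ we get $P(\bfb_i\cdot\bfb_j)=0$, and thus $\bfb_i\cdot\bfb_j\in(-1,1)$ by Lemma~\ref{lem:roots}.

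Let $B$ be the matrix with columns $\bfb_i$. Applying \eqref{eq:quadrature} to the forms $q_n^{s-1}x_jx_l$ gives $BB\tp=\frac TnI$. So the real symmetric matrix $G=B\tp B$ satisfies $G^2=\frac TnG$ and $\tr G=T$. It is therefore positive semidefinite of rank $n$, and $G=C\tp C$ for a real $n\times T$ matrix $C$ of rank $n$. The matrices $B$, $G$, and $C$ have the same row space. Hence $B=UC$ for some $U$, and $C\tp U\tp UC=C\tp C$ implies $U\tp U=I$.

The columns $\bfc_i$ of $C$ are pairwise non-proportional real unit vectors. Since $q_n$ is invariant under $U$, formula \eqref{eq:quadrature} shows that the set $\{\pm\bfc_i\}$ gives the correct mean for forms of degree $2s$. Multiplying by powers of $q_n$, we get the same for smaller even degrees. Forms of odd degree have mean zero on both this set and the sphere.
\end{proof}

\begin{cor}\label{cor:tight}
We have $\rk(q_n^s)=T_{n,s}$ if and only if $\mathrm S^{n-1}$ contains a tight $(2s+1)$-design. For $n\geq3$ and $s\geq2$, this can happen only in the cases listed in Theorem~\ref{teo:BD}. For $s=2$, it happens if and only if $\bbR^n$ contains $T_{n,2}$ equiangular lines.
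\end{cor}

\begin{proof}
Only the last assertion needs an argument, which is well known. If $s=2$, then $P$ is an even quadratic polynomial, so the lines $\bbR\bfc_i$ are equiangular. Conversely, suppose that $T_{n,2}$ real unit vectors satisfy $(\bfc_i\cdot\bfc_j)^2=\gamma<1$ for $i\neq j$. The matrices $\bfc_i\bfc_i\tp$ and $(\bfc_i\bfc_i\tp-\gamma I)/(1-\gamma)$ are dual bases for the trace form, so
\[
(1-\gamma)\bfx\bfx\tp=\sum_i(\bfc_i\cdot\bfx)^2(\bfc_i\bfc_i\tp-\gamma I).
\]
Taking traces shows that $\sum_i(\bfc_i\cdot\bfx)^2$ is a multiple of $q_n$. Multiplying by $\bfx\tp$ and $\bfx$ then shows that the nonzero form $\sum_i(\bfc_i\cdot\bfx)^4$ is a multiple of $q_n^2$.
\end{proof}

\section{Upper bounds for the rank}\label{sec:upper}

Our decompositions are supported on the vertices and the edge midpoints of a weighted simplex. With equal weights, this is the configuration of a classical formula of I.~P.~Mysovskikh (see \cite{Mys81}). We choose the weights so that almost all vertices drop out. For $n\neq8$ the resulting bound is the one proved in \cite{Fla24}.

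\begin{prop}\label{prop:upper}
We have $\rk(q_8^2)\leq38$, and $\rk(q_n^2)\leq T_{n,2}+1$ for $n\neq8$.
\end{prop}

\begin{proof}
Let $w_1,\dots,w_{n+1}$ be nonzero numbers with sum $8$, and set $P_k=\sum_iw_iy_i^k$. The hyperplane $H=\{P_1=0\}\subset\bbC^{n+1}$ is the orthogonal complement of $(1,\dots,1)$ for the non-degenerate form $P_2$, and $P_2(1,\dots,1)=8\neq0$. So $P_2|_H$ is non-degenerate, hence equivalent to $q_n$. The binomial theorem gives
\[
\sum_{i,j}w_iw_j(y_i+y_j)^4=16P_4+8P_1P_3+6P_2^2.
\]
Separating the terms with $i=j$, we obtain on $H$ the identity
\begin{equation}\label{eq:identity}
3P_2^2=\sum_{i<j}w_iw_j(y_i+y_j)^4+8\sum_iw_i(w_i-1)y_i^4.
\end{equation}
The first sum has $T_{n,2}$ terms, and the second has one nonzero term for each weight different from $1$. If $n\neq8$, we take the weights $(1,\dots,1,8-n)$. If $n=8$, we take seven weights equal to $1$ and two equal to $1/2$.
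\end{proof}

\section{The rank in eight variables}\label{sec:lower}

The aim of this section is the following theorem.

\begin{teo}\label{teo:lower}
The form $q_8^2$ is not a sum of $37$ or fewer fourth powers of complex linear forms.
\end{teo}

Section~\ref{sec:gram} turns a hypothetical decomposition into conditions on its Gram matrix. In Sections~\ref{sec:reduction} and~\ref{sec:large} we sort the points by their valuations and find a class with at least $27$ of them. In Section~\ref{sec:quadric} we determine the structure of this class and reach a contradiction.

\subsection{The Gram matrix}\label{sec:gram}
Assume that Theorem~\ref{teo:lower} is false. A system of polynomial equations over $\bbQ$ with a complex solution has an algebraic one. So there are $\bfh_1,\dots,\bfh_{37}\in K^8$, possibly zero, such that
\begin{equation}\label{eq:dec}
\sum_{i=1}^{37}(\bfh_i\cdot\bfx)^4=\frac32q_8^2.
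\end{equation}
We write $G_{ij}=\bfh_i\cdot\bfh_j$. For a pair $(\alpha,\beta)\in K^2$ we set
\[
\alpha'=\frac{4\alpha+3\beta}5,\qquad\beta'=\frac{3\alpha-4\beta}5.
\]
This map is the orthogonal reflection of $K^2$ which fixes $(3,1)$.

\begin{lem}\label{lem:gram}
There are $\alpha_i,\beta_i\in K$ with $\alpha_i\alpha_i'\neq0$ such that
\begin{gather}
G_{ii}=3\alpha_i+\beta_i,\qquad G_{ij}^2=\alpha_i\alpha_j+\beta_i\beta_j\quad(i\neq j),\label{eq:gram}\\
\sum_i\frac{\bfh_i\bfh_i\tp}{\alpha_i}=\sum_i\frac{\bfh_i\bfh_i\tp}{\alpha_i'}=15I.\label{eq:frame}
\end{gather}
\end{lem}

\begin{proof}
For a symmetric $8\times8$ matrix $M$, let $\ev(M)=(\bfh_i\tp M\bfh_i)_i\in K^{37}$. Polarizing \eqref{eq:dec} gives
\begin{equation}\label{eq:polar}
\ev(M_1)\cdot\ev(M_2)=\tr(M_1M_2)+\tfrac12\tr M_1\tr M_2.
\end{equation}
The right side is a non-degenerate form on a space of dimension $36$. So the image of $\ev$ is a hyperplane $\bfu^\perp$ with $\bfu\cdot\bfu=1$. By \eqref{eq:polar}, the matrix $R_j=\bfh_j\bfh_j\tp-\frac1{10}G_{jj}I$ satisfies $\ev(R_j)\cdot\ev(M)=\bfe_j\cdot\ev(M)$ for all $M$. Hence $\ev(R_j)=\bfe_j-u_j\bfu$, that is,
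\begin{equation}\label{eq:projection}
G_{ij}^2=\delta_{ij}+\tfrac1{10}G_{ii}G_{jj}-u_iu_j.
\end{equation}
Choose $\mu$ with $\mu^2=-10$ and set
\[
\alpha_i=\frac{3G_{ii}+\mu u_i}{10},\qquad\beta_i=\frac{G_{ii}-3\mu u_i}{10},\qquad\text{so that}\qquad\alpha_i'=\frac{3G_{ii}-\mu u_i}{10}.
\]
Then \eqref{eq:gram} holds, and the case $i=j$ of \eqref{eq:projection} reads $10\alpha_i\alpha_i'=1$. Thus $1/\alpha_i$ and $1/\alpha_i'$ equal $3G_{ii}\mp\mu u_i$. We have $\sum_iu_i\bfh_i\bfh_i\tp=0$ by the choice of $\bfu$, and $\sum_iG_{ii}\bfh_i\bfh_i\tp=5I$ by \eqref{eq:polar} with $M_1=I$. This gives \eqref{eq:frame}.
\end{proof}

From now on we use only the conclusions of Lemma~\ref{lem:gram}. They are preserved by two operations. A \textit{rescaling} replaces a triple $(\bfh_i,\alpha_i,\beta_i)$ by $(c\bfh_i,c^2\alpha_i,c^2\beta_i)$ with $c\neq0$. The \textit{exchange} replaces all pairs $(\alpha_i,\beta_i)$ by $(\alpha_i',\beta_i')$.

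\subsection{Reduction of the Gram matrix}\label{sec:reduction}
Let $\theta_i=\nu(\beta_i/\alpha_i)\in\bbQ\cup\{+\infty\}$. We consider two partitions of $\{1,\dots,37\}$:
\begin{align*}
A&=\{i\mid\theta_i\geq1\},&B&=\{i\mid\theta_i\leq-1\},&C&=\{i\mid-1<\theta_i<1\},\\
X_A&=\{i\mid\theta_i>1\},&X_B&=\{i\mid\theta_i<-1\},&W&=\{i\mid-1\leq\theta_i\leq1\}.
\end{align*}
Since $4\in2\mfm$, the exchange interchanges $X_A$ and $X_B$. We rescale so that
\[
\alpha_i=1\quad(i\in A),\qquad\beta_i=1\quad(i\in B),\qquad\alpha_i\beta_i=2\quad(i\in C).
\]
Choose square roots $a_i$ of $\alpha_i$ and $b_i$ of $\beta_i$, with $a_i=1$ on $A$ and $b_i=1$ on $B$, and let $\omega_i=a_ib_i/\sqrt2$. All these elements lie in $\calO$. The vectors $\bfa=(a_i)$ and $\bfb=(b_i)$ reduce to the indicator functions of $A$ and $B$, and $\bar\omega_i\neq0$ if and only if $i\in W$.

Define a symmetric matrix $e$ by
\begin{equation}\label{eq:e}
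G_{ij}=b_ib_j-a_ia_j+2e_{ij}.
\end{equation}
Then \eqref{eq:gram} becomes $e_{ii}=2\alpha_i$ and $e_{ij}^2+(b_ib_j-a_ia_j)e_{ij}=\omega_i\omega_j$ for $i\neq j$. So $e$ has entries in $\calO$, the matrix $\bar e$ is alternating, and
\begin{equation}\label{eq:AS}
\bar e_{ij}^{\,2}+\chi_{ij}\bar e_{ij}=\bar\omega_i\bar\omega_j\qquad(i\neq j),
\end{equation}
where $\chi$ is the indicator function of $(A\times A)\cup(B\times B)$.

Let $X$ be one of the sets $X_A,X_B$, and suppose that it is nonempty. By \eqref{eq:AS}, the entries of $\bar e_{XX}$ lie in $\bbF_2$. By \eqref{eq:e}, we have $G_{ij}\equiv\varepsilon(-1)^{\bar e_{ij}}$ modulo $2\mfm$ for $i,j\in X$, where $\varepsilon=-1$ for $X_A$ and $\varepsilon=1$ for $X_B$. Fix an index $o\in X$, and change the signs of the other $\bfh_j$ with $j\in X$ so that $\bar e_{oj}=0$. Let $r=r(X)$ be the rank of $\bar e_{XX}$, which is even. Dividing $\bbF_2^X$ by the radical of $\bar e_{XX}$, we obtain a non-degenerate alternating form on $\bbF_2^r$ and a spanning family $(p_i)_{i\in X}$, with $p_o=0$, such that
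\begin{equation}\label{eq:signs}
G_{ij}\equiv\varepsilon(-1)^{\langle p_i,p_j\rangle}\pmod{2\mfm}\qquad(i,j\in X).
\end{equation}
Lemma~\ref{lem:code}(1) gives $r+1\leq8$, so $r\leq6$. Note also that
\[
(-1)^{\langle p_i,p_j\rangle}\equiv\frac{G_{oi}G_{ij}G_{jo}}{G_{oo}G_{ii}G_{jj}}\pmod{2\mfm},
\]
and the right side is unaffected by rescaling and by the exchange. So, if we keep the base indices, the exchange interchanges $r(X_A)$ and $r(X_B)$. We set
\[
\rho(X)=r(X)+2\quad\text{if }X\neq\emptyset,\qquad\rho(\emptyset)=0.
\]

\begin{lem}\label{lem:W}
Let $d=10-\rho(X_A)-\rho(X_B)$. Then $d\geq0$, $|C|\leq d+1$, and $|W|\leq2d+4$. If $d=0$, then $|W|\leq1$.
\end{lem}

\begin{proof}
Consider the matrix
\[
\begin{pmatrix}e&\bfa&\bfb\\\bfa\tp&2&0\\\bfb\tp&0&-2\end{pmatrix},
\]
and call its last two indices $\infty_A$ and $\infty_B$. The Schur complement of the lower right $2\times2$ block is $G/2$. So this matrix has rank at most $10$, and its reduction $E$ is alternating of rank at most $10$.

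By \eqref{eq:AS}, the rows of $E$ indexed by $X_A\cup\{\infty_A\}$ have entries in $\bbF_2$ and vanish outside $A\cup\{\infty_A\}$. The principal submatrix on $X_A\cup\{\infty_A\}$ has rank $\rho(X_A)$. This is clear if $X_A$ is empty, and otherwise it follows because the only nonzero entry of its row $o$ is in position $\infty_A$. Choose a set $\Pi_A\subseteq X_A\cup\{\infty_A\}$ of size $\rho(X_A)$ whose principal submatrix is invertible. Choose $\Pi_B$ in the same way, and let $\Pi=\Pi_A\cup\Pi_B$. Then $E_{\Pi\Pi}$ is block diagonal and invertible. Hence $d\geq0$, and
\[
F=E_{WW}-E_{W\Pi}E_{\Pi\Pi}^{-1}E_{\Pi W}
\]
has rank at most $d$. The subtracted matrix is alternating, has entries in $\bbF_2$, and vanishes wherever $\chi$ does. Therefore $F$ is alternating and satisfies the same equations as $\bar e$:
\begin{equation}\label{eq:ASF}
F_{ij}^2+\chi_{ij}F_{ij}=\bar\omega_i\bar\omega_j\neq0\qquad(i,j\in W,\ i\neq j).
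\end{equation}
If $d=0$, then $F=0$, and this forces $|W|\leq1$.

In general, let $\gamma\in\Bbbk^W$ be given by $\gamma_i^2=\bar\omega_i$, and let $M=F+\gamma\gamma\tp$. The diagonal entries of $M$ are nonzero, and \eqref{eq:ASF} gives $M_{ij}=0$ if $i\neq j$ and $\chi_{ij}=0$. So $M$ is block diagonal, with a block $M_A$ on $W\cap A$, a block $M_B$ on $W\cap B$, and an invertible diagonal block on $C$. Thus
\[
\rk M_A+\rk M_B+|C|\leq d+1.
\]
For all $i,j\in W\cap A$ we have, again by \eqref{eq:ASF},
\[
M_{ij}^2+M_{ij}+\gamma_i\gamma_j=\delta_{ij}\gamma_i^4.
\]
Squaring is an automorphism of $\Bbbk$, so the matrix $(M_{ij}^2)_{i,j\in W\cap A}$ has the same rank as $M_A$. It follows that $|W\cap A|\leq2\rk M_A+1$. The same holds for $B$, and therefore $|W|\leq2(d+1)+2$.
\end{proof}

\subsection{A large class of points}\label{sec:large}
We now bound the sizes of $X_A$ and $X_B$. In the next two lemmas, $X$ is either of these sets and is assumed nonempty.

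\begin{lem}\label{lem:twins}
Let $Z_0\subseteq Z\subseteq X$. Suppose that $Z\setminus Z_0$ is partitioned into $m$ classes, in such a way that $\langle p_i+p_j,p_l\rangle$ is independent of $l\in Z$ whenever $i$ and $j$ are in the same class. Then
\[
|Z\setminus Z_0|-m+\aff(Z_0)\leq8.
\]
\end{lem}

\begin{proof}
We first find multiples $\bfg_i$ of $\bfh_i$ and nonzero elements $\xi_i\in2\mfm$, for $i\in X$, such that
\[
\bfg_i\cdot\bfg_i=1+3\xi_i,\qquad(\bfg_i\cdot\bfg_j)^2=1+\xi_i\xi_j\quad(i\neq j),\qquad\bfg_i\cdot\bfg_j\equiv(-1)^{\langle p_i,p_j\rangle}\pmod{2\mfm}.
\]
If $X=X_B$, we take $\bfg_i=\bfh_i$ and $\xi_i=\alpha_i$. If $X=X_A$, then $\beta_i'=(3-4\beta_i)/5\in-1+4\mfm$. Fix a square root of $-1$. By \eqref{eq:sqrt}, there are $c_i\equiv\sqrt{-1}$ modulo $2\mfm$ with $c_i^2=1/\beta_i'$, and we take $\bfg_i=c_i\bfh_i$ and $\xi_i=\alpha_i'/\beta_i'$.

Let $S=((-1)^{\langle p_i,p_j\rangle})_{i,j\in Z}$ and $D=\diag(\xi_i)_{i\in Z}$. For $i\neq j$, formula \eqref{eq:sqrt} gives $\bfg_i\cdot\bfg_j-S_{ij}\in\frac12\xi_i\xi_j\calO\subseteq\xi_j\mfm$. So the Gram matrix of the $\bfg_i$ with $i\in Z$ is $S+\Theta D$ with $\overline\Theta=I$.

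Two columns of $S$ in the same class agree up to sign. Hence $\ker S$ contains a subspace $N_0$ of dimension $|Z\setminus Z_0|-m$ whose elements vanish on $Z_0$. The space $N=DN_0$ has the same dimension, vanishes on $Z_0$, and satisfies $\Theta N=(S+\Theta D)N_0\subseteq L_Z$. We conclude by Lemma~\ref{lem:code}(2).
\end{proof}

Let $X_0$ be the set of indices $i\in X$ whose point $p_i$ occurs only once in the family, and let $\kappa=|X|-|\{p_i\mid i\in X\}|$. Apply Lemma~\ref{lem:twins} to $X_0\subseteq X$, grouping indices with the same point. Since a class of size $c\geq2$ contributes $c-1\geq c/2$ to $\kappa$, we obtain
\begin{equation}\label{eq:kappa}
\kappa\leq8-\aff(X_0),\qquad|X|\leq2^r+\kappa,\qquad|X|\leq|X_0|+2\kappa.
\end{equation}
In particular, since $|X_0|\leq2^{\aff(X_0)-1}$,
\begin{equation}\label{eq:small}
|X|\leq16\quad\text{if }\aff(X_0)\leq4,\qquad|X|\leq22\quad\text{if }\aff(X_0)=5.
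\end{equation}

\begin{lem}\label{lem:sizes}
If $r(X)=0,2,4$, then $|X|\leq9,12,19$, respectively.
\end{lem}

\begin{proof}
The first two bounds follow from $|X|\leq2^r+8$. If $r=4$, then either $\aff(X_0)\leq4$ and $|X|\leq16$, or $\aff(X_0)=5$, $\kappa\leq3$, and $|X|\leq19$.
\end{proof}

\begin{prop}\label{prop:large}
After performing the exchange if necessary, we have $r(X_A)=6$, $|X_A|\geq27$, and $B\neq\emptyset$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:W},
\[
37=|X_A|+|X_B|+|W|\leq24+\bigl(|X_A|-2\rho(X_A)\bigr)+\bigl(|X_B|-2\rho(X_B)\bigr).
\]
For $\rho(X)=0,2,4,6$, Lemma~\ref{lem:sizes} bounds $|X|-2\rho(X)$ by $0,5,4,7$, respectively. The two values of $\rho$ have sum at most $10$, so they are not both $6$. If neither were $8$, the right side would be at most $24+7+5=36$. We may therefore assume that $\rho(X_A)=8$, that is, $r(X_A)=6$.

If $\rho(X_B)=2$, then $B\neq\emptyset$, $|X_B|\leq9$, and $d=0$. So $|W|\leq1$ and $|X_A|\geq27$.

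Otherwise $X_B=\emptyset$ and $d=2$. So $|W|\leq8$, $|X_A|\geq29$, and $|C|\leq3$. Suppose that $B=\emptyset$. The vectors $\bfx$ orthogonal to all $\bfh_i$ with $i\in C$ form a space of dimension at least $5$, and by \eqref{eq:frame} they satisfy $\sum_{i\in A}(\bfh_i\cdot\bfx)\bfh_i=15\bfx$. Hence $\bfx\mapsto(\bfh_i\cdot\bfx)_{i\in A}$ embeds this space in the kernel of $G_{AA}-15I$. But by \eqref{eq:e} all entries of $G_{AA}$ reduce to $1$, so $G_{AA}-15I$ has rank at least $|A|-1$. This is a contradiction.
\end{proof}

\subsection{The quadric and its lift}\label{sec:quadric}
We assume the conclusion of Proposition~\ref{prop:large} and set $X=X_A$. For $i,l\in X$ we have $\beta_i\in2\mfm$ and
\begin{equation}\label{eq:XA}
G_{ii}=3+\beta_i,\qquad G_{il}^2=1+\beta_i\beta_l\quad(i\neq l),\qquad G_{il}\equiv-(-1)^{\langle p_i,p_l\rangle}\pmod{2\mfm}.
\end{equation}

\begin{lem}\label{lem:quadric}
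There is a quadratic form $Q$ on $\bbF_2^6$ with polar form $\langle\,,\rangle$ such that $Q(p_i)=0$ for every $i\in X$.
\end{lem}

\begin{proof}
Fix $j\in B$ and write $\alpha=\alpha_j\in2\calO$. Then $G_{jj}=1+3\alpha$, and $G_{ij}^2=\alpha+\beta_i$ for $i\in X$. So the elements $\eta_i=G_{ij}/\sqrt2$ lie in $\calO$ and satisfy $\eta_i^2\equiv\alpha/2$ modulo $\mfm$. In particular, they all have the same reduction.

The Gram matrix of $\bfh_o,\bfh_j$ reduces to the identity, so it is invertible over $\calO$. Let $U$ be the orthogonal complement of these two vectors, which has dimension $6$. For $i\in X$, let $\bfw_i$ be the orthogonal projection of $\bfh_i$ to $U$. It is also the projection of $\bfd_i=\bfh_i-\bfh_o$. Both $\bfd_i\cdot\bfh_o$ and $\bfd_i\cdot\bfh_j=\sqrt2(\eta_i-\eta_o)$ lie in $\sqrt2\,\mfm$. Hence, by \eqref{eq:XA},
\begin{equation}\label{eq:ww}
\bfw_i\cdot\bfw_l\equiv\bfd_i\cdot\bfd_l\equiv1-(-1)^{\langle p_i,p_l\rangle}\pmod{2\mfm}.
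\end{equation}
That is, $\frac12\bfw_i\cdot\bfw_l$ lies in $\calO$ and reduces to $\langle p_i,p_l\rangle$.

We claim that $\bfw_i\cdot\bfw_i\in4\mfm$. This is clear for $i=o$. For $i\neq o$, this number is a unit times the Gram determinant of $\bfh_o,\bfh_i,\bfh_j$, which is
\begin{align*}
\Delta&=(1+3\alpha)(8+3\beta_o+3\beta_i)-(3+\beta_o)(\alpha+\beta_i)-(3+\beta_i)(\alpha+\beta_o)+2G_{oi}G_{oj}G_{ij}\\
&=8+18\alpha+8\alpha(\beta_o+\beta_i)-2\beta_o\beta_i+4G_{oi}\eta_o\eta_i.
\end{align*}
Thus $\Delta/4\equiv\alpha/2+\eta_o\eta_i\equiv0$ modulo $\mfm$, which proves the claim.

Renumber the indices so that $1,\dots,6\in X$ and $p_1,\dots,p_6$ is a basis of $\bbF_2^6$. By \eqref{eq:ww}, the matrix $(\frac12\bfw_k\cdot\bfw_l)_{k,l\leq6}$ is invertible over $\calO$. So $\bfw_1,\dots,\bfw_6$ is a basis of $U$. Given $i\in X$, write $\bfw_i=\sum_kc_k\bfw_k$. Taking products with the $\frac12\bfw_l$ shows that $c_k\in\calO$ and that the $\bar c_k$ are the coordinates of $p_i$. Now reduce the equality
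\[
\frac{\bfw_i\cdot\bfw_i}4=\sum_kc_k^2\,\frac{\bfw_k\cdot\bfw_k}4+\sum_{k<l}c_kc_l\,\frac{\bfw_k\cdot\bfw_l}2.
\]
By the claim, we obtain $\sum_{k<l}\bar c_k\bar c_l\langle p_k,p_l\rangle=0$. The left side is the value at $p_i$ of a quadratic form $Q$ with the required polar form.
\end{proof}

Let $\Omega=Q^{-1}(0)$. If $\aff(X_0)=6$, then $|X_0|\leq20$ by Lemma~\ref{lem:28}(1), and \eqref{eq:kappa} gives $|X|\leq24$. Since $|X|\geq27$, this and \eqref{eq:small} show that $\aff(X_0)=7$, and so $\kappa\leq1$. We can therefore fix a set $Y\subset X$ of $26$ indices whose points $p_i\in\Omega$ are pairwise distinct.

\begin{lem}\label{lem:elliptic}
The set $\Omega$ has $28$ points.
\end{lem}

\begin{proof}
Otherwise $|\Omega|=36$. Then there are $26\cdot35>14\cdot63$ pairs $(i,t)$ with $i\in Y$, $t\in\bbF_2^6\setminus\{0\}$, and $p_i+t\in\Omega$. So for some $t\neq0$ the set $Z=\{i\in Y\mid p_i+t\in\Omega\}$ has at least $15$ elements.

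The points $p_i$ with $i\in Z$ belong to $\Omega\cap(\Omega+t)$, which lies in the hyperplane $\langle t,p\rangle=Q(t)$. By Lemma~\ref{lem:28}(1), this intersection consists of at most $10$ pairs $\{p,p+t\}$. Hence at least five of these pairs have both members indexed by $Z$. Take five such pairs as classes, and let $Z_0$ be the rest of $Z$. The hypothesis of Lemma~\ref{lem:twins} holds, because $\langle t,p_l\rangle=Q(t)$ for all $l\in Z$. We obtain $\aff(Z_0)\leq3$, which is impossible since $Z_0$ indexes at least five distinct points.
\end{proof}

Let $\bfv_p\in K^7$ be the vectors of Lemma~\ref{lem:28}(2). By \eqref{eq:XA}, the vectors $\bfh_i$ and $\bfv_{p_i}$, for $i\in Y$, have the same Gram matrix modulo $2\mfm$. We now turn this congruence into an equality, at the cost of one index.

\begin{lem}\label{lem:lift}
The set $Y_0=\{i\in Y\mid\beta_i=0\}$ has at least $25$ elements, and $G_{il}=\bfv_{p_i}\cdot\bfv_{p_l}$ for all $i,l\in Y_0$.
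\end{lem}

\begin{proof}
Let $\Gamma=(\bfv_{p_i}\cdot\bfv_{p_l})_{i,l\in Y}$ and $D=\diag(\beta_i)_{i\in Y}$. By \eqref{eq:XA} and \eqref{eq:sqrt}, we can write
\[
G_{YY}=\Gamma+\Theta D\qquad\text{with }\overline\Theta=I.
\]
This gives the second assertion. Let $N_0\subseteq K^Y$ be the space of linear relations among the vectors $\bfv_{p_i}$, so that $\dim N_0\geq19$ and $\Gamma N_0=0$. The kernel of $D$ on $N_0$ consists of the relations supported on $Y_0$. By Lemma~\ref{lem:code}(1), applied to the family $(\bfv_p)_{p\in\Omega}$, it has dimension at most $|Y_0|-\aff(Y_0)$. So $N=DN_0$ satisfies
\[
\dim N\geq19-|Y_0|+\aff(Y_0).
\]
The elements of $N$ vanish on $Y_0$, and $\Theta N=G_{YY}N_0$. Lemma~\ref{lem:code}(2), applied to the $\bfh_i$, gives $\dim N+\aff(Y_0)\leq8$. Therefore
\[
|Y_0|\geq11+2\aff(Y_0).
\]
We use this inequality three times. First, $|Y_0|\geq11$, so $\aff(Y_0)\geq5$. Then $|Y_0|\geq21$, so $\aff(Y_0)=7$ by Lemma~\ref{lem:28}(1). Finally, $|Y_0|\geq25$.
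\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:lower}]
Choose $Y_1\subseteq Y_0$ with $25$ elements, and let $\Omega'$ consist of the three points of $\Omega$ not indexed by $Y_1$. We have $\aff(Y_1)=7$ by Lemma~\ref{lem:28}(1). So the vectors $\bfv_{p_i}$ with $i\in Y_1$ span $K^7$ by Lemma~\ref{lem:code}(1), and $G_{Y_1Y_1}$ has rank $7$.

Let $V$ be the span of the $\bfh_i$ with $i\in Y_1$. It is not all of $K^8$, since $G_{Y_1Y_1}$ would then have rank $8$. So $V$ is non-degenerate of dimension $7$, and we may identify it isometrically with $K^7$ in such a way that $\bfh_i=\bfv_{p_i}$ for $i\in Y_1$.

Rescale the remaining points so that $\alpha_j=1$ for every $j$. For $j\notin Y_1$ and $i\in Y_1$, formula \eqref{eq:gram} gives $(\bfh_j\cdot\bfh_i)^2=1$, because $\beta_i=0$. By Lemma~\ref{lem:28}(3), the projection of $\bfh_j$ to $V$ lies in the span of the three vectors $\bfv_p$ with $p\in\Omega'$. Take a nonzero $\bfx\in V$ orthogonal to these three vectors. Then $\bfh_j\cdot\bfx=0$ for all $j\notin Y_1$. By \eqref{eq:frame} and Lemma~\ref{lem:28}(2),
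\[
15\bfx=\sum_{i=1}^{37}(\bfh_i\cdot\bfx)\bfh_i=\sum_{p\in\Omega}(\bfv_p\cdot\bfx)\bfv_p=12\bfx,
\]
which is a contradiction.
\end{proof}

\subsection{The rank in any number of variables}
The bound \eqref{eq:cat}, Corollary~\ref{cor:tight}, Proposition~\ref{prop:upper}, and Theorem~\ref{teo:lower} together give our main result.

\begin{teo}\label{teo:main}
Let $n\geq2$.
\begin{enumerate}
\item If $\bbR^n$ contains $T_{n,2}$ equiangular lines, then $\rk(q_n^2)=T_{n,2}$.
\item If $n=8$, then $\rk(q_n^2)=T_{n,2}+2=38$.
\item In all other cases, $\rk(q_n^2)=T_{n,2}+1$.
\end{enumerate}
\end{teo}

Tight spherical $5$-designs exist for $n=2,3,7,23$ \cite{DGS77}. E.~Bannai, A.~Munemasa, and B.~Venkov proved in \cite{BMV04} that there is none for $n=47$, nor for $n=(4k+1)^2-2$ when $k\equiv2\bmod3$ and both $k$ and $2k+1$ are square-free. This infinite family starts with $n=79$. Together with Theorem~\ref{teo:BD}, this yields the following values.

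\begin{cor}\label{cor:values}
We have $\rk(q_n^2)=T_{n,2}+1$ for every $n$ with $4\leq n\leq118$ other than $7$, $8$, and $23$. The same holds for $n=(4k+1)^2-2$, whenever $k$ is a positive integer such that $k\equiv2\bmod3$ and both $k$ and $2k+1$ are square-free.
\end{cor}

The same conclusion holds in the further dimensions excluded by G.~Nebe and B.~Venkov in \cite{NV12} and by Z.~Xu in \cite{Xu26}.

\end{document}
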